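\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\cD{\mathcal D}\def\cG{\mathcal G}\def\ft{\mathfrak t}
\def\eps{\varepsilon}
\def\GL{\operatorname{GL}}\def\Int{\operatorname{int}}

\begin{document}

\title[Deflected probes and toric fibres]{Deflected probes and the classification of toric fibres in dimension at least eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the toric fibres of every monotone toric symplectic manifold of dimension at least eight up to Hamiltonian isotopy. In any compact toric manifold of such a dimension, the same classification holds below the nef threshold, up to a discrete set of exceptions. The obstructions which Brendel derived from Chekanov's work turn out to be the only ones. In the same range we prove Brendel's conjecture on ambient monodromy for all fibres outside a small exceptional set, and thereby determine their Hamiltonian monodromy groups. The isotopies come from symmetric probes which are deflected recursively by other such probes.
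\end{abstract}

\maketitle

\section{Introduction}

\subsection{Deflected probes}
Let $(X^{2n},\omega)$ be a compact toric manifold with moment map $\mu$ and moment polytope $\Delta=\{\ell_1\ge0,\dots,\ell_N\ge0\}\subset\ft^*$, where $\ell_i$ is the integral affine distance to the $i$-th facet. Write $T(x)=\mu^{-1}(x)$ for $x\in\Int\Delta$. A \emph{symmetric probe} is a rational segment which joins the interiors of two facets and is integrally transverse to both. Brendel \cite{Br} showed that the fibres over mirror points of such a probe are Hamiltonian isotopic. The difficulty is to find the probes. In a monotone polytope, the existence of long probes near the centre is tied to Ewald's conjecture \cite{McD}.

Abreu, Borman and McDuff \cite{ABM} lengthened a probe by letting it jump along a symmetric probe which it meets. They remarked that in higher dimensions one might do this several times. We use their jumps recursively, so that a probe is deflected by probes which are themselves deflected. The recursion runs over the \emph{height} $d(x)=\min_i\ell_i(x)$. A symmetric probe of the inner parallel polytope $\Delta_s=\{d\ge s\}$ stops short of $\partial\Delta$, but its two ends can be steered to $\partial\Delta$ by jumps at heights below $s$. Hence what can be done near the boundary of $\Delta_s$ can be done in $\Delta$.

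\subsection{Classification of toric fibres}
Brendel \cite[Question 1.1]{Br} asks for the classification of toric fibres up to Hamiltonian isotopy. It is known for $\C^n$ \cite{Ch}, for $\C P^2$ \cite{STV}, for some further open manifolds and monotone $S^2\times S^2$ \cite{Br}, and for non-monotone $S^2\times S^2$ \cite{BK}. Schmitz \cite{Sch} moves fibres along the level sets of $d$ in toric four-manifolds. In higher dimensions, the closest result is due to Chekanov and Schlenk \cite[Theorem 1.5]{CS}. They construct isotopies between product tori in a Darboux chart whose smallest factor is sufficiently small. We know of no published classification for a compact toric manifold of dimension at least six.

The \emph{nef threshold} $h_X$ is the supremum of all $s$ for which $\Delta_s$ has the same normal fan as $\Delta$. If $X$ is monotone, or a product of projective spaces of arbitrary sizes, then $h_X=\max d$. Following \cite{CS}, put
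\[
G_s=\{\omega(A)-s\,c_1(A)\mid A\in H_2(X;\Z)\}\subset\R .
\]
Let $d(x)=s<h_X$, and let $k=\#_d(x)$ be the number of facets at distance $s$ from $x$. Choose a vertex on these $k$ facets. The other $n-k$ facets through it give a vector
\[
b(x)=(\ell_l(x)-s)_l\in(\R/G_s)^{n-k}.
\]
Its $\GL(n-k,\Z)$-orbit $[b(x)]$ does not depend on the choices.

\begin{TheoremA}\label{A}
Let $X$ be a monotone toric manifold of dimension at least eight. Two fibres $T(x)$, $T(x')$ other than the monotone one are Hamiltonian isotopic if and only if
\begin{equation}\label{inv}
d(x)=d(x'),\qquad \#_d(x)=\#_d(x'),\qquad [b(x)]=[b(x')].
\end{equation}
\end{TheoremA}

The monotone fibre is alone in its class, because $d$ is an invariant \cite[Theorem B]{Br}. So the classification is complete.

\begin{TheoremA}\label{B}
Let $X$ be any compact toric manifold of dimension at least eight, and let $h<h_X$. For all but finitely many $x$ with $d(x)<h$, a fibre $T(x')$ is Hamiltonian isotopic to $T(x)$ if and only if \eqref{inv} holds.
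\end{TheoremA}

Let $\Gamma(x)\subset\R$ be the group generated by all $\ell_i(x)-d(x)$. If $\Gamma(x)/G_s$ is torsion-free, then $\Gamma(x)$ determines $[b(x)]$. Thus the Chekanov invariants $d,\#_d,\Gamma$ of \cite{Br} are complete for almost all fibres below the threshold.

We do not treat dimension six or the fibres with $d\ge h_X$. Nor do we decide whether undeflected probes suffice, which is \cite[Conjecture 1.3]{Br}.

\subsection{Hamiltonian monodromy of toric fibres}
A Hamiltonian diffeomorphism taking $T(x)$ to $T(x')$ induces a map $H_2(X,T(x))\to H_2(X,T(x'))$, its \emph{ambient monodromy}. Brendel found four constraints on this map, recalled in Theorem~\ref{nec}, and conjectured that there are no others \cite[Conjecture 4.8]{Br}.

\begin{TheoremA}\label{C}
Let $X$ be a compact toric manifold of dimension at least eight. The conjecture holds at all $x$ with $d(x)<h_X$ outside a set $E$. If $X$ is monotone, $E$ is a finite union of rays from the centre. Otherwise $E\cap\{d<h\}$ is finite for every $h<h_X$.
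\end{TheoremA}

For these $x$, the Hamiltonian monodromy group of $T(x)$ therefore consists of the maps on $H_1(T(x))$ induced by the automorphisms satisfying the constraints. For the monotone fibre this group was computed in \cite{ASW}.

\subsection{Examples}
Take the monotone $(S^2)^4$ with $\Delta=[-1,1]^4$. After rescaling, an open facet of $\Delta_s$ is the cube $(0,1)^3\subset(\R/\Z)^3$, and the Hamiltonian classes in it are the $\GL(3,\Z)$-orbits. If $1,\alpha,\beta$ are rationally independent, the points $(\alpha,\beta,\frac15)$ and $(\alpha,\beta,\frac25)$ have the same Chekanov invariants but lie in different orbits.

In any monotone $X$ of dimension at least eight, let $x\notin E$ have a single nearest facet, with normal $\xi$. The monodromy group acts on $H_1(T(x))/\Z\xi$ as the stabilizer of $b(x)$ in $\GL(n-1,\Z)$. This is a congruence subgroup when $b(x)$ has finite order.

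\subsection{Outline}
Section~\ref{s2} reduces the theorems to a realization statement. Section~\ref{s3} defines deflected probes and contains the main symplectic construction. Section~\ref{s4} constructs such probes near the boundary, and Section~\ref{s5} carries out the induction on the height. Section~\ref{s6} treats the remaining fibres of monotone manifolds. Throughout, $n\ge4$.

\section{Arrows and frames}\label{s2}

\subsection{Arrows}
The group $H=H_2(X,T(x))$ is free on classes $D_1,\dots,D_N$. Here $D_i$ has Maslov index two, area $\ell_i(x)$, and boundary the primitive normal $\xi_i$ of the $i$-th facet \cite[\S2.4]{Br}. This basis identifies the groups for all $x$. Let $K=\ker\partial=H_2(X)$, let $\nu\colon H\to\Z$ be half the Maslov class, and let $H^0=\ker\nu$.

For $x\in\ft^*$ define $\omega_x(D_i)=\ell_i(x)$. This identifies $\ft^*$ with the space of extensions of $[\omega]$ from $K$ to $H$, and $\Gamma(x)=\omega_x(H^0)$. For a vector $v$ put $v(a)=\langle v,\partial a\rangle$ and $v_i=v(D_i)$, so that $\omega_{x+v}=\omega_x+v$. We write $v\otimes\eta$ for the map $a\mapsto v(a)\eta$. Let $\cD(x)=\{D_i\mid\ell_i(x)=d(x)\}$. The points with $\cD(x)=\{D_i\}$ form the $i$-th \emph{cell}.

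Let $\cG$ be the group of automorphisms of $H$ which preserve $\nu$ and fix $K$ pointwise. It acts on $\ft^*$ by integral affine maps, via $\omega_{gx}\circ g=\omega_x$.

\begin{definition}
An \emph{arrow} at $x$ is an element $g\in\cG$ with $gx\in\Int\Delta$ and $g\cD(x)=\cD(gx)$. It is \emph{realized} if it is the ambient monodromy of a Hamiltonian diffeomorphism taking $T(x)$ to $T(gx)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.7]{Br}}]\label{nec}
If a Hamiltonian diffeomorphism takes $T(x)$ to $T(x')$, then its ambient monodromy is an arrow $g$ at $x$ with $gx=x'$.
\end{theorem}

We prove the following converse.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For $h<h_X$ there is $\eps>0$ such that every arrow at $x$ is realized whenever $d(x)<h$ and $\Gamma(x)$ meets $(0,\eps)$.
\item[(ii)] If $X$ is monotone and $d(x)<h_X$, every arrow at $x$ with $gx\ne x$ is realized.
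\end{enumerate}
\end{theorem}

For a vertex $q$ let $I(q)$ be the set of facets through $q$, and let $e_l$, $l\in I(q)$, be the edge vectors dual to the $\xi_l$. The numbers $\ell_l(y)$ and $v_l$ with $l\in I(q)$ are the \emph{coordinates at $q$}.

Fix $h<h_X$. By compactness there is $\rho>0$ with two properties.
\begin{enumerate}
\item[(a)] If $y\in\Delta$ and $d(y)\le h$, the facets with $\ell_l(y)<d(y)+\rho$ have a common vertex. We call them the \emph{near} facets.
\item[(b)] If $0\le s\le h$ and the coordinates of $y$ at $q$ lie in $[s,s+\rho]$, then $\ell_l(y)>s+\rho$ for all $l\notin I(q)$.
\end{enumerate}
Let $R\ge1$ bound all $|v_l|$ for the vectors $v$ with coordinates in $\{0,\pm1\}$ at some vertex. We put $\eps=\rho/(1000R)$. The same constants serve for $\Delta_s$ and $h-s$. A monotone $X$ is normalized by $\ell_i(0)=1$. Then $\Delta_s=(1-s)\Delta$, and we can take $\eps$ proportional to $1-h$.

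\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{C}]
Let $x,x'$ have the same height $s<h_X$ and the same $\#_d=k$. Choose vertices $q,q'$ on their nearest facets, and $D\in\cD(x)$. An element of $\cG$ is determined by the preimages of the $D_l$, $l\in I(q')$. These can be any $n$ classes with $\nu=1$ whose boundaries form a lattice basis.

For an arrow from $x$ to $x'$, $k$ of these classes form $\cD(x)$. The others, minus $D$, arise from the classes $D_l-D$ with $l\in I(q)$, $D_l\notin\cD(x)$, by a matrix in $\GL(n-k,\Z)$ and two kinds of addition. We may add differences of classes in $\cD(x)$, which have area zero. We may also add classes $A-c_1(A)D$ with $A\in K$, whose areas fill $G_s$. So $[b(x)]$ is well defined, and an arrow from $x$ to $x'$ exists exactly when \eqref{inv} holds.

By Theorems \ref{nec} and \ref{main}, it remains to count the $x$ with $d(x)=s<h$ for which $\Gamma(x)$ misses $(0,\eps)$. For these, $\omega_x=s\nu+\gamma\mathbf n$ with $\gamma\ge\eps$ and $\mathbf n\colon H\to\Z$ in a finite set. On $K$ this reads $[\omega]=sc_1+\gamma\mathbf n$. If $X$ is not monotone, then $\mathbf n$ determines $s$ and $\gamma$, and hence $x$. If $X$ is monotone, take $1-h=(1-s)/2$. Then $\mathbf n$ lies in a finite set independent of $s$ and determines $\gamma/(1-s)$, and hence the ray through $x$.
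\end{proof}

\subsection{Frames}
From now on, lines and segments have lattice directions, and $S$ denotes a finite union of compact segments and points.

A point $x$ is \emph{generic} if $\omega_x$ has no zero on $H^0\setminus K$. A line is generic if it contains a generic point. Then all but countably many of its points are generic. For a line $x+\R v$ put
\[
\Gamma_0=\omega_x(H^0\cap\ker v).
\]
This group is contained in $\Gamma(y)$ for every point $y$ of the line. Since $\partial H^0$ has rank $n$, it is dense for a generic line. Moreover, if $\Gamma_0\ne0$, then $\Gamma(y)$ is dense for all but countably many $y$ on the line.

A \emph{pair} $(x,D)$ consists of $x\in\ft^*$ and a class $D$ with $\nu(D)=1$, primitive boundary, and area $s=\omega_x(D)\in[0,h]$. A \emph{position} of the pair is an element $g\in\cG$ such that $gD=D_i$ for some $i$ and $gx$ lies in the $i$-th cell. For $s>0$, two positions differ by an arrow.

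A \emph{frame} is a tuple $(\eta_2,\dots,\eta_n)$ in $H^0$ such that $\partial D,\partial\eta_2,\dots,\partial\eta_n$ is a lattice basis. Put $\hat A=A-c_1(A)D$ for $A\in K$. The frames are the bases of the complements of $\hat K$ in $H^0$. Given a vertex and a numbering $1,\dots,n$ of its facets, there is a unique $f\in\cG$ with $fD=D_1$ and $f(D+\eta_l)=D_l$. We call $f$ a \emph{placement} of the frame. By (b), it is a position if all $\eta_l$ have areas in $(0,\rho]$. The frame is \emph{small} if these areas lie in $(0,\eps)$. We often consider a vector $v$ and a frame with
\begin{equation}\label{std}
v(D)=1,\qquad v(\eta_2)=-2,\qquad v(\eta_l)=0\quad(l\ge3).
\end{equation}
Then $fv$ has coordinates $(1,-1,1,\dots,1)$.

\begin{lemma}\label{frames}
Let $(x,D)$ be a pair.
\begin{enumerate}
\item[(i)] If $\Gamma(x)$ meets $(0,\eps)$, there is a small frame.
\item[(ii)] If $\Gamma(x)$ is dense, there is a small frame with $fx\notin S$ for every placement $f$.
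\item[(iii)] Suppose that \eqref{std} holds for some frame and that the line $x+\R v$ has dense $\Gamma_0$. Then \eqref{std} holds for a frame with areas in $(0,\eps/4)$ such that $\omega_x(\eta_2)>\eps/8$ and $f(x+\R v)$ misses $S$ for every placement $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\in H^0$ have positive area. Since $n-2\ge2$, after a change of basis among $\eta_3,\dots,\eta_n$ the class $\theta$ has no $\eta_3$-component. Adding a multiple of $\theta$ to $\eta_3$, we get a frame in which $\eta_3$ has area $\beta\in(0,\omega_x(\theta)]$. The other areas can then be changed by arbitrary multiples of $\beta$. This gives (i).

For (iii) take $\theta\in\ker v$, so that \eqref{std} is preserved. On $f(x+\R v)$ the functions $\ell_l-\ell_1$, $l\ge3$, are constant and equal to the areas of the $\eta_l$. For the finitely many vertices and numberings, they map $S$ to a finite union of segments in $\R^{n-2}$. For small $\beta$, this union has a bounded number of points with first coordinate $\beta$. The number of available areas for $\eta_4$ tends to infinity as $\beta\to0$. This proves (iii), and the same count proves (ii).
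\end{proof}

\section{Deflected probes}\label{s3}

An \emph{itinerary} consists of a line $x_\tau=x_0+\tau v$, numbers $\tau_0<\dots<\tau_{m+1}$, and elements $g_0,\dots,g_m\in\cG$. Its \emph{pieces}
\[
\sigma_j=\{g_jx_\tau\mid\tau_j\le\tau\le\tau_{j+1}\}
\]
must be pairwise disjoint. They must lie in $\Int\Delta$, except that $\sigma_0$ starts and $\sigma_m$ ends in the interior of a facet, integrally transversely. For $1\le j\le m$, the $j$-th \emph{link} is $\lambda_j=g_jg_{j-1}^{-1}$. Its \emph{link points} are $y_j=g_{j-1}x_{\tau_j}$ and $\lambda_jy_j$.

Let $g_0D^-$ and $g_mD^+$ be the basis classes of the two facets. Then $v(D^\pm)=\mp1$, and
\[
r=1+v\otimes(D^+-D^-)\in\cG
\]
is an involution reversing the segment from $x_{\tau_0}$ to $x_{\tau_{m+1}}$. Suppose that $z=g_jx_\tau$ and $z'=g_{j'}rx_\tau$ are interior points of $\sigma_j$ and $\sigma_{j'}$. We then say that the itinerary \emph{carries $z$ to $z'$ by} $g_{j'}rg_j^{-1}$.

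We usually parametrize both halves of an itinerary by the first half. We record $g_j$ on the first half and $g_jr$ on the second. If at the parameter $\tau$ these elements are $g$ and $g'$, the itinerary carries $gx_\tau$ to $g'x_\tau$ by $g'g^{-1}$.

\begin{definition}
A \emph{deflected probe} $Q$ is an itinerary together with deflected probes $Q_1,\dots,Q_m$ such that $Q_j$ carries $y_j$ to $\lambda_jy_j$ by $\lambda_j$. The graphs $|Q_j|$ must be pairwise disjoint, and $|Q_j|$ must meet the pieces only in $y_j$ and $\lambda_jy_j$. The \emph{graph} $|Q|$ is the union of the pieces and the $|Q_j|$. We say that $Q_j$ \emph{supports} the $j$-th link.
\end{definition}

The recursion is finite. It starts with $m=0$, where the only piece is a symmetric probe.

\begin{proposition}\label{real}
If a deflected probe carries $z$ to $z'$ by $g$, then $g$ is the ambient monodromy of a Hamiltonian diffeomorphism taking $T(z)$ to $T(z')$.
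\end{proposition}

\begin{proof}
Let $P\colon\ft^*\to\ft^*/\R v$ be the projection, translated so as to vanish on the line. For small $\kappa$ let $M_\kappa$ be the toric manifold over
\[
\{y\mid\omega_y(D^\pm)\ge0,\ |P(y)|<\kappa\}.
\]
It is a circle quotient of an open subset of $\C^2\times T^*T^{n-1}$, with $\pi|z_\pm|^2=\omega_y(D^\pm)$. So $SU(2)$ acts on it and preserves $P$. Let $F$ generate a path from the identity to an element exchanging the two axes of $\C^2$. Let $\chi$ be a compactly supported function equal to one near $0$. The time-one map of $\chi(P)F$ is the \emph{half-turn}. It preserves $P$, and near $P=0$ it is equivariant and covers $r$.

We show by induction that $M_\kappa$ embeds symplectically into $X$, over any given neighbourhood of $|Q|$, for $\kappa$ small. Outside any given neighbourhood of $\bigcup_j|Q_j|$, the embedding will be equivariant and cover $g_j$ over the $j$-th interval. We also show that the half-turn, extended by the identity, has the asserted monodromy.

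By induction, embed the models of the $Q_j$ as disjoint tubes $N_j$, with half-turns $\phi_j$, and put $\phi_0=\mathrm{id}$. Choose the tubes so thin that the fibres over our pieces meet $N_j$ only near $y_j$ and $\lambda_jy_j$, where its embedding is equivariant. Over a neighbourhood of the $j$-th interval, let $\iota_j$ be an equivariant embedding covering $g_j$. Near the fibre over $x_{\tau_j}$, both $\phi_j\iota_{j-1}$ and $\iota_j$ are equivariant and cover $g_j$. They therefore differ by the flow of a function of the moment map, and we can adjust $\iota_j$ to make them agree. The maps $\phi_j^{-1}\iota_j$ now fit together to a local symplectomorphism $\iota$ near $\{P=0\}$.

We check that $\iota$ is injective on $\{P=0\}$. Outside the tubes this holds because the pieces are disjoint. Only $\mu^{-1}(\sigma_{j-1})$ and $\phi_j^{-1}\mu^{-1}(\sigma_j)$ enter $N_j$. Let $P_j$ be the function $P$ of $N_j$. The piece $\sigma_{j-1}$ is not parallel to $Q_j$ at $y_j$, so its direction has a non-zero image $\bar u$ under $dP_j$. Since $\phi_j$ preserves $P_j$, we have $P_j\in-\R_{\ge0}\bar u$ on the first set and $P_j\in\R_{\ge0}\bar u$ on the second. They meet only in $T(y_j)$, where they are glued. This is the deflection argument of \cite{ABM}. Thus $\iota$ embeds $M_\kappa$ for small $\kappa$.

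Finally, move a fibre along the embedded line. On reaching the $j$-th piece away from the tubes, relative classes have been transformed by $g_j$. Indeed, $\phi_j$ induces $\lambda_j$ at $y_j$, and the identity on fibres outside $N_j$. The set $\{P=0\}$ is a $T^{n-1}$-bundle over $S^2$. The half-turn exchanges the hemisphere classes $D^-$ and $D^+$. It preserves the classes in $\ker v$, since these are bounded by $T^{n-1}$-orbits and $S^2$ is simply connected. So it acts by $r$, as in \cite[\S3]{Br}, and the monodromy is $g_{j'}rg_j^{-1}$.
\end{proof}

\section{Near the boundary}\label{s4}

This section is purely combinatorial. Its goal is the following.

\begin{proposition}\label{base}
Let $x$ lie in a cell, with $0<d(x)<\min(\eps,h)$, and let $L=x+\R u$ be a generic line. Let $g$ be an arrow at $x$ with $gx\ne x$, and let $S$ be given. Then there are points $z\in L$ arbitrarily close to $x$ and deflected probes which carry $z$ to $gz$ by $g$ and meet $S$ at most in $z$ and $gz$. All lines occurring in them are generic.
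\end{proposition}

\subsection{Short probes}
A \emph{short probe} at $q$ is a symmetric probe of length at most $20\eps$ whose direction has coordinates in $\{0,\pm1\}$ at $q$ and whose ends lie on facets through $q$.

Let $y$ be generic, with $\ell_l(y)>\rho/2$ for $l\notin I(q)$ and $\ell_i(y)+\ell_j(y)\le20\eps$ for some $i,j\in I(q)$. Then every vector $c$ with coordinates in $\{0,\pm1\}$ and $c_i=1$, $c_j=-1$ is the direction of a short probe through $y$. The point $y$ is not its midpoint, and $d$ is symmetric on it. Every point used below is reached along at most ten short probes from a point whose near facets lie in $I(q)$. So the condition on the facets outside $I(q)$ always holds.

Fix a pair $(x,D)$ with $x$ generic and area $0<s<\min(\eps,h)$, and a two-dimensional linear subspace $\Pi\subset\ft^*$. A \emph{move} replaces a position $g$ by $rg$, where $r$ is the involution of a short probe through $gx$ whose direction is \emph{not} in $g\Pi$. Moves are reversible.

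If $gD=D_i$, we call the classes $\eta=g^{-1}(D_j-D_i)$, $j\ne i$, the \emph{pivots} of $g$. A class $\eta$ is \emph{good} if neither $\eta$ nor $2D+\eta$ vanishes on $\Pi$. We note two facts.
\begin{enumerate}
\item[(G1)] Every frame contains a good class. Otherwise each $D+\eta_l$ would equal $\pm D$ on $\Pi$, forcing $\dim\Pi\le1$.
\item[(G2)] If $\eta$ is good, then for any $\theta$ one of $\theta$, $\theta+\eta$, $\theta+2\eta$ is good.
\end{enumerate}

\begin{lemma}\label{moves}
Any two positions which have good pivots of area less than $\eps$ are connected by moves.
\end{lemma}

\begin{proof}
Let $\eta=g^{-1}(D_j-D_i)$ be a good pivot of area $\beta<9\eps$, and let $q$ be a vertex on the near facets of $gx$. We have two operations.

\emph{Sliding.} For $l\in I(q)\setminus\{i,j\}$ we can pass from $gx$ to $gx+\beta e_l$. This adds $\eta$ to $g^{-1}D_l$ and keeps the other $g^{-1}D_p$, $p\in I(q)$. Indeed, choose a fourth index $l'\in I(q)$ and $\delta\in\{0,1\}$, and use the directions
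\[
e_i-e_j+e_l+\delta e_{l'}\qquad\text{and then}\qquad e_j-e_i-\delta e_{l'}.
\]
Pulled back to $x$, the four directions obtained for $\delta=0,1$ are pairwise non-proportional and vanish on $2D+\eta$. At most one of them lies in $\Pi$, so one value of $\delta$ is allowed. In reverse, we can subtract $\beta e_l$ if $\ell_l(gx)>s+\beta$.

\emph{Swapping.} We can exchange $g^{-1}D_i$ and $g^{-1}D_j$, using the direction $e_i-e_j$. If this is not allowed, we use $e_i-e_j+e_l$ and then slide back.

\emph{Claim: all positions with a given good pivot $\eta$ of area $\beta<3\eps$ are connected.} If some coordinate $\ell_l$, $l\ne i,j$, exceeds $s+\beta$, we can slide by both $\pm\beta e_l$. Choose the sign which decreases a fixed generic linear function. After finitely many steps we reach a placement of a frame with $\eta_2=\eta$ and all areas in $(0,\beta]$.

By sliding, only the classes of $\eta_3,\dots,\eta_n$ modulo $\eta$ matter. By (G2) we can make any $\eta_l$ good and of area less than $9\eps$. With $\eta_l$ as pivot, we can add it to another $\eta_{l'}$, $l'\ge3$, or swap the facets assigned to $D$ and $D+\eta_l$. These operations generate all renumberings of the facets and the action of $\GL(n-2,\Z)$ modulo $\eta$. So the connected component depends only on the vertex $q$ and on the lattice $\Lambda_0$ spanned by the frame. Denote it by $[q,\Lambda_0]$.

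The lattices $\Lambda_0$ are the complements of $\hat K$ in $H^0$ which contain $\eta$. They form a torsor over $\operatorname{Hom}(Z,\hat K)$, where $Z=H^0/(\hat K+\Z\eta)\cong\Z^{n-2}$.

Let $e$ be an edge from $q$ to $q'$, and let $A_e\in K$ be the class of the sphere over it. Number the facets so that $e$ has direction $e_n$, and slide along it. By (a), the near facets always lie in $I(q)$ or in $I(q')$, so we arrive at a placement at $q'$. If $l'$ is the new facet at $q'$, then $A_e$ is $D_n+D_{l'}$ plus a combination of $D_1,\dots,D_{n-1}$. So the new lattice is spanned by $\eta_2,\dots,\eta_{n-1},\eta_n-\hat A_e$. As the basis of $Z$ was arbitrary,
\[
[q,\Lambda_0]=[q',\Lambda_0+w\otimes\hat A_e]\qquad\text{for every primitive }w\in Z^*.
\]
Since $n-2\ge2$, every $w\in Z^*$ is a sum of an even number of primitive vectors, and also of an odd number. Going back and forth along $e$, we see that $[q,\Lambda_0]=[q',\Lambda_0]=[q,\Lambda_0+w\otimes\hat A_e]$ for all $w$. The edges connect all vertices and their classes generate $K$. This proves the claim.

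Now let $\eta,\eta'$ be the given pivots. Both are primitive in $H^0/\hat K\cong\Z^{n-1}$. Since $n-1\ge3$, there is a class $\theta$ which is primitive modulo the saturation of their span. Adding a multiple of $\eta$, we make $\theta$ good and of area in $(0,3\eps)$. Both $(\eta,\theta)$ and $(\eta',\theta)$ extend to frames with areas in $(0,3\eps)$. Place these frames and apply the claim to $\eta$, $\theta$ and $\eta'$.
\end{proof}

\subsection{Proof of Proposition \ref{base}}
We may assume that $x$ is generic. Let $\cD(x)=\{D\}$ and $s=d(x)$.

\emph{Step 1: the direction.} Fix a frame $(\eta_l^0)$, and consider the vectors $v$ with
\begin{equation}\label{vw}
v(D)=1,\qquad v(\eta^0_l)=2w_l,\qquad w\in\Z^{n-1}\text{ primitive}.
\end{equation}
Each of them satisfies \eqref{std} in some frame. Let $C$ be the chord of the cell of $x$ on the line $x+\R v$. Let $C'$ be the chord of the cell of $gx$ on $g(x+\R v)$. We choose $w$ so that the following hold.
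\begin{enumerate}
\item On $\overline C\cup\overline{C'}$ we have $|d-s|<\eps/16$ and $0<d<\min(\eps,h)$.
\item The map $g$ has no fixed point on $\overline C$. Comparing heights, this gives $\overline C\cap\overline{C'}=\varnothing$.
\item The span $\Pi$ of $u$ and $v$ is a plane. Segments of $S$ contained in $x+\Pi$ lie on $L$, and those contained in $g(x+\Pi)$ lie on $gL$.
\item We have $v(\eta)\notin\{0,-2\}$ for all pivots $\eta$ of the positions $1$ and $g$ which come from adjacent facets. So these pivots are good.
\end{enumerate}
Condition (1) holds for long $w$. The fixed points of $g$ lie in an affine hyperplane missing $x$. So (2) holds for long $w$ in a thin cone around a direction parallel to this hyperplane. Conditions (3) and (4) exclude finitely many proper affine subspaces. Hence such a $w$ exists.

\emph{Step 2: the itinerary.} Apply Lemma~\ref{frames}(iii) with $S\cup\overline C\cup\overline{C'}$, and choose a placement $f$. The line $f(x+\R v)$ cuts out a short probe $B$. Put $r=1+v\otimes\eta_2$ and $\beta=\omega_x(\eta_2)$. The two halves of $B$ are given by the positions $f$ and $fr$ of $(x+\tau v,D)$, for $-s\le\tau<\beta/2$.

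In the first half, replace $f$ by $1$ on an interval around $\tau=0$ which covers almost all of $C$. In the second half, replace $fr$ by $g$ on an interval which covers almost all of $C'$. We get an itinerary with four links, at distinct parameters $\tau^*$, which carries $x$ to $gx$ by $g$. At each link, both positions have good pivots of area less than $\eps$, by (4) and (G1).

All of this persists when $x$ is replaced by $z=x+tu$ with $t$ small. By (3), for almost all $t$ the pieces meet $S$ at most in $z$ and $gz$. Choose $t$ and the $\tau^*$ so that the points $z+\tau^*v$ are generic and their $\cG$-orbits miss $S$.

\emph{Step 3: the links.} Lemma~\ref{moves} writes each link as a sequence of moves. These remain valid for nearby parameters. We perform them one after the other in a tiny interval around $\tau^*$. The new pieces are tiny and miss $S$.

One of the new points $y$ may coincide with the point of the other half at that height. In this case we let the other half make one move before $y$ is reached, and undo it after $y$ is left. It only has to avoid the predecessor and the successor of $y$. This is possible: at least nine short probes pass through $y$, at most three of them have directions in the forbidden plane, and they give distinct mirror points. The pieces are now disjoint, and every link is given by a short probe.

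\emph{Step 4: crossings.} Let $A_1,\dots,A_M$ be these short probes. The probe $A_k$ has direction $v^k$ and passes through $g_k(x+tu+\tau_kv)$. We vary $(t,\tau_1,\dots,\tau_M)$ in a small open set. The incidences considered below are affine conditions on these parameters. We choose the parameters so that every incidence which holds does so identically. Since $v^k\notin g_k\Pi$, the probe $A_k$ sweeps out a three-dimensional set, and so it misses $S$.

Call the $A_k$ and the pieces \emph{segments}. When $\tau_k$ varies, $A_k$ moves transversally to itself, while the lines containing the other segments stay fixed. So $A_k$ overlaps no segment. If it meets a segment $\sigma$ in a point $p$ other than its own link points, then $p$ moves along $\sigma$. Such a \emph{crossing} $p$ is therefore generic and interior to both segments. It is not a link point and lies on no third segment.

Let $p\in A_k\cap\sigma$ be a crossing, and let $i,j$ be the facets at the ends of $A_k$, with $v^k_i=1$. The vectors $c$ with coordinates in $\{0,\pm1\}$ and $c_i=1$, $c_j=-1$ span at least four different planes with $v^k$. Fix one $c$ in each plane, once for each $k$, and discard the plane containing $g_kv$. For the remaining $c$, the plane $\Sigma=A_k+\R c$ moves with $\tau_k$. So it meets $S$ and the segments other than $A_k$ in finitely many points.

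Let $p'\in\Sigma$ be the mirror image of $p$ in the short probe of direction $c$. It lies neither on $A_k$ nor on $\sigma$. It misses $S$, because the mirror image of $A_k$ sweeps out a three-dimensional set. It lies on no other $A_l$, because it does not depend on $\tau_l$. If $\sigma$ is some $A_l$, then $p'$ moves within $\Sigma$ as $\tau_l$ varies, so it lies on no segment at all. If $\sigma$ is a piece, then $p'$ could be one of the at most two other points of the itinerary at the height of $p$. This excludes at most two more values of $c$. So for some $c$, the point $p'$ lies on no segment.

Now let $A_k$ jump along a probe of direction $c$ shortly before $p$, and jump back along a parallel probe shortly after $p$. This replaces a small part of $A_k$ by its mirror image near $p'$, and removes the crossing. The two new probes lie in $\Sigma$. For generic jump points they miss $S$ and all segments other than $A_k$.

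We treat the crossings one at a time. New probes attached to the same $A_k$ are parallel, or lie in planes which meet only along the line of $A_k$. For different $k$ the planes $\Sigma$ are different. So are the points $p'$, since one of the two crossings depends on a parameter on which the other does not. Hence generic jump points close to the crossings keep all new probes and pieces apart. The $A_k$ have become deflected probes which support the links. \qed

\section{Induction on the height}\label{s5}

\subsection{Generic lines}

\begin{lemma}\label{leg}
Let $y$ lie in the cell of $D$, with $0<d(y)<h$. Let $v(D)=1$, and let $y+\R v$ have dense $\Gamma_0$. Suppose that $y-\tau v\notin S$ for small $\tau>0$. Then this ray can be continued to $\partial\Delta$ by disjoint pieces which meet $S$ at most in $y$, and whose links are arrows at points of cells.
\end{lemma}

We call such a continuation a \emph{leg}.

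\begin{proof}
For each $\tau\in(0,d(y)]$ apply Lemma~\ref{frames}(ii) to $(y-\tau v,D)$. The frame has the same properties for nearby $\tau$. After a short initial piece, finitely many such intervals cover the remaining parameters. Place consecutive frames in different cells. The pieces are disjoint because the height decreases along them.
\end{proof}

\begin{proposition}\label{gen}
Proposition~\ref{base}, without its last sentence, holds whenever $0<d(x)<h$.
\end{proposition}

\begin{proof}
Suppose that it holds at heights below $h_0$, and let $0<s<h_0$. We prove it for $s<d(x)<\min(s+\eps,h)$. Finitely many such steps complete the proof.

Apply Proposition~\ref{base} to the polytope $\Delta_s$, which has the same group $\cG$ and the same arrows. We get a deflected probe of $\Delta_s$. Each itinerary in it lies on a generic line and has two ends, which lie in cells at height $s$. Extend the ends by legs, one at a time, adding everything constructed so far to $S$. This does not change the classes $D^\pm$, and hence does not change which points are carried to which.

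The new links lie on generic lines at heights below $h_0$. Support them one at a time by the hypothesis. Each time, add to $S$ the slightly prolonged pieces and all probes already chosen, and move the link slightly along its line as needed. The result is a deflected probe of $\Delta$.
\end{proof}

\subsection{Points in cells}

\begin{proposition}\label{dense}
Let $x$ lie in a cell, with $0<d(x)<h$ and $\Gamma(x)$ dense. Let $g$ be an arrow at $x$ with $gx\ne x$, and let $S$ be given. Then some deflected probe carries $x$ to $gx$ by $g$ and meets $S$ at most in $x$ and $gx$.
\end{proposition}

\begin{proof}
We use induction on the rank of $\partial(H^0\cap\ker\omega_x)$, which vanishes exactly for generic $x$. Choose $v$ as in \eqref{vw} such that $v$ and $gv$ are not parallel to any segment of $S$. If $x$ is not generic, we also require $v(a)\ne0$ for some $a\in H^0\setminus K$ of area zero. Then $\Gamma_0$ contains $v(a)\Gamma(x)$, and almost all points of $x+\R v$ have smaller rank than $x$. In both cases $\Gamma_0$ is dense.

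Take short pieces through $x$ and $gx$, given by the positions $1$ and $g$. Above them, use the positions $f$ and $fr$ given by Lemma~\ref{frames}(iii) for $S$ and these two pieces, as in Step~2 above. Below them, attach two legs, adding the existing pieces to $S$ each time. This itinerary carries $x$ to $gx$ by $g$. Support its links one at a time, using Proposition~\ref{gen} if $x$ is generic and the induction hypothesis otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{s53}
Let $s=d(x)$, $k=\#_d(x)$ and $D\in\cD(x)$. Assume first that $gx\ne x$.

\emph{The top.} If $k=1$, take a small frame and define $v$ by \eqref{std}. Use the same pieces through and above $x$ and $gx$ as in the last proof. Here $\Gamma_0$ contains the area of $\eta_3$.

If $k\ge2$, choose $\beta\in\Gamma(x)\cap(0,\eps)$ and a vertex on the near facets. Let $v$ be the edge vector there with $v(D)=1$. Then
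\begin{equation}\label{hor}
v=0\text{ on }\cD(x)\setminus\{D\},\qquad \cD(x+\tau v)=\cD(x)\setminus\{D\}\quad(0<\tau<\beta).
\end{equation}
For another $D'\in\cD(x)$, the class $D'-D$ has area zero and $v(D'-D)=-1$. Hence $\Gamma_0=\Gamma(x)$, and there is $\eta\in H^0$ of area $\beta$ with $v(\eta)=-2$. Put $r=1+v\otimes\eta$. For small $\tau_0>0$, take the disjoint pieces
\[
x+[-\tau_0,\beta-\tau_0]\,v\qquad\text{and}\qquad g\bigl(x+[-\tau_0,\tau_0]\,v\bigr),
\]
the second traversed backwards. They are joined by the link $gr$ at $x'=x+(\beta-\tau_0)v$. This link is an arrow which moves $x'$. We have $\#_d(x')=k-1$, and $\Gamma(x')$ is dense for almost all $\tau_0$.

\emph{The legs.} In both cases $\Gamma_0$ meets $(0,\eps)$. So by Lemma~\ref{frames}(i), every point of the line below $x$ has a small frame. Cover the parameters as in Lemma~\ref{leg}. Place the frames at one vertex for the first half and at another for the second. By (b), these two legs are disjoint. Put all links at points with dense $\Gamma$. If two pieces touch at the height of a link, insert short extra pieces there, using Lemma~\ref{frames}(ii). We obtain an itinerary with $D^-=D$ which carries $x$ to $gx$ by $g$.

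\emph{The links.} If $k\ge3$, repeat the construction of the top for $x'$ and $gr$, and continue until the link lies in a cell. At height $s$, the pieces of successive generations have different values of $\#_d$, except at the link points. So they meet only there. The later generations have dense $\Gamma_0$, so Lemma~\ref{leg} gives them legs which avoid everything else. All remaining links lie in cells, at points with dense $\Gamma$. Support them one at a time by Proposition~\ref{dense}. By Proposition~\ref{real}, the arrow $g$ is realized.

If $gx=x$, write $g$ as a product of two arrows through another point with the same invariants \eqref{inv}. Such a point exists. For $k\le n-2$, the proof of Lemma~\ref{frames}(i) gives a frame consisting of differences of classes in $\cD(x)$ and classes of area in $(0,\eps)$, and we can place it at any vertex. For $k=n$, take another vertex of $\Delta_s$. For $k=n-1$, the point $x$ lies on an edge of $\Delta_s$, whose length belongs to $G_s$, and we reflect it in the midpoint. If $x$ is the midpoint, then $2\Gamma(x)\subset G_s$, and we move it along the edge by $2\beta$. \qed

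\section{The monotone case}\label{s6}

Now $X$ is monotone, so that $\Delta$ is a lattice polytope and $\Delta_s=(1-s)\Delta$. The line of an itinerary may contain a pair which has no position in any cell. We cross such points using Chekanov's twist tori \cite{Ch,CS2}.

\subsection{Twisted links}
Let $J$ be a set of at least two facets, and let $w$ be a lattice vector with $w_l=1$ for $l\in J$. Let $y$ satisfy $\ell_l(y)=s$ for $l\in J$. Assume that the other $\ell_l$ are positive on the segment $y-[0,s]w$, which we call the \emph{tail}.

Let a piece end at $y$ with direction $u$. Suppose that the $u_l$, $l\in J$, are distinct, with largest value $u_i=1$ and smallest value $u_j$. We then allow the \emph{twisted link}
\[
\lambda=1+w\otimes(D_j-D_i).
\]
It fixes $y$, and the next piece leaves $y$ in the direction $u+(1-u_j)w$. For $s=0$, we allow a half of the itinerary to start with this next piece.

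\begin{lemma}\label{twist}
Proposition~\ref{real} remains true if the outermost itinerary has twisted links, without supporting probes, under two conditions. First, the tails meet the graph only in the points of the twisted links. Second, two tails are disjoint, or else they have the same $J$ and $w$ and their directions $u$ are not proportional modulo $w$.
\end{lemma}

\begin{proof}
Near the tail, $X$ is modelled on $\C^J\times T^*T^{n-|J|}$. Let $\bar\mu$ be $\mu$ modulo $w$, the moment map of the subtorus annihilated by $w$. The function $\zeta=\prod_{l\in J}z_l$ identifies the reduced spaces of $\bar\mu$ with planar discs. These are smooth, except at $\zeta=0$ on the levels where $\min_{l\in J}\ell_l$ is attained more than once.

Near $y$, the fibres over the two pieces are the lifts of the round circles of area $s+\tau$ in the levels $\bar\mu(y)+\tau u$. Only the level $\tau=0$ is singular. For small $|\tau|$, replace the circles by a smooth family of embedded curves of the same areas. Keep them in a slightly larger disc, and let the closed disc which they bound avoid $\zeta=0$ when $\tau$ is close to $0$. If $s=0$, let them shrink to a point $\zeta\ne0$.

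Extend this family to nearby levels and areas. The lifts form a Lagrangian fibration whose action variables are $\bar\mu$ and the enclosed area. This gives the missing part of the embedding $\iota$, over a small neighbourhood of the tail.

The family transports the enclosed disc from $D_i$ to $D_j$. It preserves the classes in $\ker w$, since these are bounded by orbits and $X$ is simply connected. So it acts by $\lambda$. Two links with overlapping tails use a common level only at $\tau=0$, and there we take the curves to be nested.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
By part (i), we may assume that $\Gamma(x)=\gamma\Z$ with $\gamma>0$. Let $s=d(x)$ and $D\in\cD(x)$. Fix three different vertices $q_1,q_2,q_3$, and three different edges, one at each of them.

Every pair $(y,D)$ with $\Gamma(y)=\gamma'\Z$ has a frame with one area equal to $\gamma'$ and all others zero. To see this, change basis so that at most one area is non-zero. To another class add an element of $\hat K$ whose area generates the areas of $\hat K$, and change basis again.

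\emph{The top for $\#_d(x)\ge2$.} Let $q$ be a vertex of $\Delta_s$ on the nearest facets of $x$, and let $e$ be the edge vector there with $e(D)=1$. Edge lengths of $\Delta_s$ are multiples of $\gamma$, so $q+\gamma e\in\Delta_s$. The vector $v=(q+\gamma e-x)/\gamma$ is integral, and by convexity it satisfies \eqref{hor} with $\beta=\gamma$. We construct the top as in \S\ref{s53}. Here $\Gamma_0=\gamma\Z$.

\emph{The top for $\#_d(x)=1$.} We first show that $\gamma<2(1-s)$. Let $D=D_i$ and $p=x/(1-s)$. If the inequality fails, then $\ell_i(p)=0$ and $\ell_l(p)\ge2$ for all $l\ne i$. For any $q\in\Delta$ with $\ell_i(q)\ge2$, the midpoint of $p$ and $q$ has height at least one, so it is the origin. Some vertex has $\ell_i\ge2$. Hence $-p$ is a vertex and is the only point with $\ell_i\ge2$. So $\ell_i$ drops by at least one along each of its $n$ edge vectors. Their sum leads to the origin, which gives $1\le2-n$, a contradiction.

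Take a frame with areas $(\gamma,0,\dots,0)$, and define $v$ by \eqref{std}. For $c_1(A)\ne0$, the class $2\hat A-c_1(A)\eta_2$ lies in $\ker v$ and has non-zero area. So $\Gamma_0\ne0$.

At $x+\frac\gamma2v$ the class $D$ has area $s+\frac\gamma2<1$, and all $\eta_l$ have area zero. Replace $\eta_l$ by $\eta_l+(l-2)\eta_2$ for $l\ge3$. Place this frame at $q_3$, with $e_2$ along the chosen edge. At the resulting vertex of $\Delta_{s+\gamma/2}$ use the twisted link with
\[
J=I(q_3)\setminus\{2\},\qquad w=-(q_3+e_2).
\]
The tail is admissible because $q_3+e_2\in\Delta$. The piece before the link lies in the cell of $D$, and the piece after it lies in the cell of $D+\eta_2$. They form the top of an itinerary with $r=1+v\otimes\eta_2$. At $\tau=0$ we use short pieces through $x$ and $gx$.

\emph{The other parameters.} Choose $h<1$ above all heights which occur. Since $\Gamma_0\ne0$, only finitely many points $y$ of the line have $\Gamma(y)\cap(0,\eps)=\varnothing$. Near all other points we use small frames, placed at $q_1$ in the first half and at $q_2$ in the second.

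Let $y$ be one of the finitely many points, with $\Gamma(y)=\gamma'\Z$ and $\omega_y(D)=s'$. Consider the half which uses $q=q_1$ or $q=q_2$, and let $e$ be the chosen edge at $q$. Take a frame with areas $(0,\dots,0,\gamma')$. The length of $e$ in $\Delta_{s'}$ is the area of $\hat A_e$, which is a multiple of $\gamma'$. If it equals $\gamma'$, subtract $\hat A_e$ from $\eta_n$. Place the frame at $q$ with $e_n$ along $e$. We get an interior point of this edge of $\Delta_{s'}$, or its vertex. Let $J$ be the set of its nearest facets and put $w=-q$. The tail is admissible because $q\in\Delta$.

It remains to arrange the direction. Let $Z$ be the lattice spanned by the $\eta_l$ of area zero. It has rank at least two. Since $\Gamma_0\ne0$, the functionals $v$ and $\omega_y$ are not proportional on $H^0$. So some $\theta\in H^0$ has area zero and $v(\theta)\ne0$. If $v$ vanishes on $Z$, remove the $Z$-component of $\theta$ and add the rest to $\eta_2$. Thus we may assume that $v$ does not vanish on $Z$. Then $Z$ has bases on which $v$ takes distinct negative values, with infinitely many different ratios. We choose one, with different ratios for different $y$, and use the twisted link.

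Tails with different $J$ are disjoint, and those with the same $J$ are parallel. The tails miss the cells. For $\#_d(x)\ge2$ they also lie below the top. As in \S\ref{s53}, we put the ordinary links at points with dense $\Gamma$ and insert short pieces where needed. We then support these links as there, with the tails added to $S$. Lemma~\ref{twist} shows that $g$ is realized. \qed

\end{document}
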